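\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Local optimality of the triangular and square lattices for Lennard-Jones type energies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of B\'etermin's theorem on the areas at which the triangular and the square lattice are local minimizers, local maximizers or saddle points of a Lennard-Jones type energy. One binomial expansion yields both Hessians and the three critical areas $A_0,A_1,A_2$. The saddle point statement also needs an ordering of $A_1$ and $A_2$, which the original paper checks only numerically for the classical potential. We prove that $A_1<A_2$ for all exponents, without any numerical estimate. Finally, we show in a few lines that the minimizers are rectangular and degenerate at low density.
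\end{abstract}

\section{Introduction and main results}

Why interacting particles arrange themselves periodically is the subject of the crystallization problem \cite{BL}. A more tractable question is to compare Bravais lattices of a given density. We consider it in the plane, for the Lennard-Jones type potentials
\begin{equation}\label{LJ}
V(r)=a_2r^{-t_2}-a_1r^{-t_1},\qquad a_1,a_2>0,\quad 1<t_1<t_2,
\end{equation}
where $r$ is the squared distance. Up to isometry, a lattice of area $A$ is described by a point of
$$
\mathcal D=\{(x,y)\in\R^2:\ 0\le x\le 1/2,\ y>0,\ x^2+y^2\ge1\},
$$
and its energy per point is
$$
E(x,y,A)=\sum_{m,n}V\Big(\frac Ay\big[(m+nx)^2+n^2y^2\big]\Big).
$$
Here and below, $\sum_{m,n}$ runs over $\Z^2\setminus\{(0,0)\}$. The triangular lattice is $(1/2,\sqrt3/2)$ and the square lattice is $(0,1)$.

\medskip

For inverse power laws and Gaussians, the triangular lattice is optimal at every density (see Rankin \cite{Ran}, Montgomery \cite{Mon} and the references there). For \eqref{LJ}, it is optimal at high density but not at low density \cite{BZ,Bet16}. B\'etermin \cite{Bet18} determined where the two symmetric lattices are locally optimal, and conjectured the full phase diagram in the classical case $(t_1,t_2)=(3,6)$. Luo and Wei \cite{LW} proved that conjecture by detailed estimates, and remarked that their method adapts to other exponents.

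\medskip

Our aim is a simple and complete proof of the main theorem of \cite{Bet18}. Its statement involves the sums
\begin{align*}
S_1(s)&=\sum_{m,n}\frac{m^4}{(m^2+mn+n^2)^s},& S_2(s)&=\sum_{m,n}\frac{m^2}{(m^2+n^2)^s},\\
S_3(s)&=\sum_{m,n}\frac{m^2n^2}{(m^2+n^2)^s},& S_4(s)&=\sum_{m,n}\frac{(n^2-m^2)^2}{(m^2+n^2)^s},
\end{align*}
and, for $s>1$, the combinations
$$
g(s)=S_2(s+1)-2(s+1)S_3(s+2),\qquad k(s)=(s+1)S_4(s+2)-2S_2(s+1).
$$

\begin{thm}[{\cite[Thm.~1.2]{Bet18}}; see Section \ref{secappl}]\label{main}
Let $V$ be as in \eqref{LJ} and put $\delta=t_2-t_1$.

\noindent\textnormal{\textbf{Part A: the triangular lattice.}} Set
$$
A_0=\frac{\sqrt3}{2}\left(\frac{a_2t_2(t_2-1)S_1(t_2+2)}{a_1t_1(t_1-1)S_1(t_1+2)}\right)^{1/\delta}.
$$
Then $(1/2,\sqrt3/2)$ is a strict local minimizer of $E(\cdot,\cdot,A)$ for $A<A_0$, and a strict local maximizer for $A>A_0$.

\noindent\textnormal{\textbf{Part B: the square lattice.}} The numbers
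$$
A_1=\left(\frac{a_2t_2g(t_2)}{a_1t_1g(t_1)}\right)^{1/\delta},\qquad
A_2=\left(\frac{a_2t_2k(t_2)}{a_1t_1k(t_1)}\right)^{1/\delta}
$$
are well defined and satisfy $0<A_1<A_2$. The point $(0,1)$ is a strict local minimizer of $E(\cdot,\cdot,A)$ for $A_1<A<A_2$, and a saddle point for $A\notin[A_1,A_2]$.
\end{thm}

The proof in \cite{Bet18} computes the first and second derivatives at a general point, specializes them to each lattice, and reduces them through a series of identities between lattice sums. We replace all of this by the expansion of $(1-|w|^2)^s|1+wu|^{-2s}$ at $w=0$ (Proposition \ref{expansion}). The signs of $g$ and $k$ are then read off an integral with a positive integrand (Proposition \ref{positive}).

\begin{remark}\label{gaps}
Two points of Part B need more than is given in the arXiv version of \cite{Bet18}.
\begin{enumerate}
\item The positivity of $g$ and $k$ is deduced there from an upper bound on $S_3$, obtained by substituting $(m,n)=(j+\ell,j-\ell)$. This substitution reaches only pairs of equal parity, so it gives a lower bound instead.
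\item If $A_2<A_1$, the square lattice would be a local \emph{maximizer} for $A_2<A<A_1$. The saddle point statement therefore requires $A_1\le A_2$, which is checked there only numerically, in the classical case.
\end{enumerate}
Proposition \ref{positive} settles the first point and Proposition \ref{monotone} the second. We know of no earlier proof of $A_1<A_2$ for all exponents. It is the only step that uses elliptic integrals.
\end{remark}

The other result highlighted in \cite{Bet18}, stated there for the classical potential, also has a short proof.

\begin{thm}[cf.\ {\cite[Thm.~1.3]{Bet18}}; see Section \ref{seclow}]\label{low}
Let $V$ be as in \eqref{LJ}. For each $A>0$, $E(\cdot,\cdot,A)$ attains its minimum on $\mathcal D$. For any choice of minimizers $(x_A,y_A)$, we have $y_A\to+\infty$ as $A\to+\infty$, and $x_A=0$ for all large $A$.
\end{thm}

Several ingredients come from earlier work. Simplifying the Hessian by averaging over the shells of a lattice is the spherical design method of Coulangeon \cite{Cou} and Coulangeon--Sch\"urmann \cite{CS}; see also Sarnak--Str\"ombergsson \cite{SS}. Passing through Gaussians goes back to Montgomery \cite{Mon}, and the signs of the second derivatives at the square lattice are closely related to his inequalities and to those of Faulhuber--Steinerberger \cite{FS}. Rogers, Wan and Zucker \cite{RWZ,WZ} express lattice sums, including our sum $W$, as integrals of elliptic integrals. The use of the Fourier expansion in Section \ref{seclow} follows \cite{Ran,Bet18,LW}.

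\medskip

\textbf{Plan of the paper:} Section \ref{secnot} fixes the notation. Section \ref{secexp} contains the expansion and the study of its coefficients. Theorem \ref{main} is deduced in Section \ref{secappl}, and Theorem \ref{low} is proved independently in Section \ref{seclow}.

\section{Lattices, energies and theta functions}\label{secnot}

\subsection{The energy}

We write $\tau=x+iy$ and $\rho=e^{i\pi/3}$, so that the square and triangular lattices are $\tau=i$ and $\tau=\rho$. For $s>1$ and $y>0$, the Epstein zeta function is
$$
Z_s(\tau)=\sum_{m,n}\frac{y^s}{|m+n\tau|^{2s}}.
$$
Writing $E_A(\tau)=E(x,y,A)$, we have
\begin{equation}\label{energy}
E_A(\tau)=a_2A^{-t_2}Z_{t_2}(\tau)-a_1A^{-t_1}Z_{t_1}(\tau).
\end{equation}

\subsection{Classical formulas}

For $\alpha>0$ and $|\lambda|<1$, let
$$
\theta(\alpha)=\sum_{n\in\Z}e^{-\pi\alpha n^2},\qquad
F(\lambda)=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-\lambda\sin^2\phi}}.
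$$
We use the following textbook facts \cite[Ch.~1--2]{BB}. First,
\begin{equation}\label{classical}
\theta(1/\alpha)=\sqrt\alpha\,\theta(\alpha),\qquad \big(\lambda(1-\lambda)F'\big)'=F/4 .
\end{equation}
Second, by Jacobi's inversion theorem, $\alpha=F(1-\lambda)/F(\lambda)$ defines a decreasing bijection from $\lambda\in(0,1)$ onto $\alpha\in(0,+\infty)$, and
\begin{equation}\label{jacobi}
\theta(\alpha)^2=F(\lambda),\qquad \frac{d\lambda}{d\alpha}=-\pi\lambda(1-\lambda)F(\lambda)^2 .
\end{equation}
Note that $\alpha\mapsto1/\alpha$ corresponds to $\lambda\mapsto1-\lambda$.

\section{Second order expansion of the Epstein zeta function}\label{secexp}

\subsection{The expansion}

For $s>1$, put
$$
W(s)=\sum_{m,n}\frac{m^4-6m^2n^2+n^4}{(m^2+n^2)^{s+2}}.
$$

\begin{prop}\label{expansion}
Let $s>1$. As $\tau\to\rho$ and $\tau\to i$ respectively,
\begin{align}
Z_s(\tau)&=Z_s(\rho)+\tfrac12\big(\tfrac{\sqrt3}{2}\big)^{s}s(s-1)S_1(s+2)\,|\tau-\rho|^2+O(|\tau-\rho|^3),\label{exptri}\\
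Z_s(\tau)&=Z_s(i)-s\,g(s)\,x^2+\tfrac12 s\,k(s)\,(y-1)^2+O(|\tau-i|^3).\label{expsq}
\end{align}
Moreover,
\begin{equation}\label{gk}
k(s)-2g(s)=(s-1)Z_s(i),\qquad k(s)+2g(s)=(s+1)W(s).
\end{equation}
\end{prop}

\begin{proof}
Let $\tau_0\in\{\rho,i\}$ have imaginary part $y_0$. Set
$$
w=\frac{\tau_0-\tau}{\tau-\bar\tau_0},\qquad c=\frac{\tau-\bar\tau_0}{\tau_0-\bar\tau_0},\qquad z=m+n\tau_0=|z|e^{i\phi},\qquad u=\frac{\bar z}{z}=e^{-2i\phi}.
$$
Then $m+n\tau=c(z+w\bar z)$, as one checks for $z=1$ and $z=\tau_0$, and $|c|^2(1-|w|^2)=y/y_0$. With the notation $\langle\Phi\rangle=\sum_{m,n}y_0^s|z|^{-2s}\Phi$, this gives
$$
Z_s(\tau)=\big\langle(1-|w|^2)^s\,|1+wu|^{-2s}\big\rangle .
$$
By the binomial formula for $(1+wu)^{-s}$ and its conjugate, the expression in brackets is
$$
1-2s\re(wu)+s(s-1)|w|^2+s(s+1)\re(w^2u^2)+O(|w|^3),
$$
uniformly in $|u|=1$. The rotation $z\mapsto\tau_0z$ preserves the lattice and multiplies $u$ by $\tau_0^{-2}$. Hence $\langle u\rangle=0$ in both cases, and $\langle u^2\rangle=0$ if $\tau_0=\rho$. If $\tau_0=i$, then $\langle u^2\rangle$ is real by the symmetry $z\mapsto\bar z$, and so equals $W(s)$. Thus
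\begin{equation}\label{disc}
Z_s(\tau)=Z_s(\tau_0)+s(s-1)Z_s(\tau_0)|w|^2+s(s+1)\langle u^2\rangle\re(w^2)+O(|w|^3).
\end{equation}

It remains to recognize the sums $S_j$. For $\tau_0=\rho$, we have $n=|z|\sin\phi/y_0$ and $8\sin^4\phi=3-4\re u+\re u^2$. Since $S_1$ is unchanged when $m$ and $n$ are exchanged,
$$
y_0^sS_1(s+2)=\tfrac{16}{9}\langle\sin^4\phi\rangle=\tfrac23Z_s(\rho).
$$
As $|w|^2=\frac13|\tau-\rho|^2+O(|\tau-\rho|^3)$, we obtain \eqref{exptri}.

For $\tau_0=i$, abbreviate $Z=Z_s(i)$ and $W=W(s)$. Then
$$
S_2(s+1)=\langle\cos^2\phi\rangle=\frac Z2,\quad
S_3(s+2)=\frac{\langle\sin^22\phi\rangle}4=\frac{Z-W}8,\quad
S_4(s+2)=\langle\cos^22\phi\rangle=\frac{Z+W}2 .
$$
So $4g=(s+1)W-(s-1)Z$ and $2k=(s+1)W+(s-1)Z$, which is \eqref{gk}. Inserting $2w=ix-(y-1)+O(|\tau-i|^2)$ in \eqref{disc} gives \eqref{expsq}.
\end{proof}

\subsection{The coefficients at the square lattice}

For a homogeneous polynomial $P$ of degree $2j>0$ and $s>1$, Euler's integral gives
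\begin{equation}\label{euler}
\frac{\Gamma(s+j)}{\pi^s}\sum_{m,n}\frac{P(m,n)}{(m^2+n^2)^{s+j}}
=\int_0^\infty\alpha^{s+j-1}\,\pi^j\sum_{m,n}P(m,n)e^{-\pi\alpha(m^2+n^2)}\,d\alpha,
\end{equation}
with absolute convergence. For $P=m^2$, $m^2n^2$ and $m^4$, the factor $\pi^j\sum_{m,n}$ on the right equals $-\theta\theta'$, $\theta'^2$ and $\theta\theta''$ respectively.

\begin{prop}\label{positive}
For every $s>1$, we have $g(s)>0$ and $k(s)>0$.
\end{prop}

\begin{proof}
Differentiating the first identity in \eqref{classical} gives $\theta(\alpha)+2\alpha\theta'(\alpha)=-2\alpha^{-3/2}\theta'(1/\alpha)$. Hence, by \eqref{euler},
\begin{equation}\label{gint}
\frac{\Gamma(s+1)}{\pi^s}g(s)=-\int_0^\infty\alpha^s\,\theta'\,(\theta+2\alpha\theta')\,d\alpha
=2\int_0^\infty\alpha^{s-3/2}\,\theta'(\alpha)\,\theta'(1/\alpha)\,d\alpha .
\end{equation}
This is positive because $\theta'<0$, and $k>2g$ by \eqref{gk}.
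\end{proof}

To compare $A_1$ and $A_2$, we need one property of $F$. Results of this kind are classical (see e.g.\ \cite{HVV}), and we include the proof for completeness.

\begin{lemma}\label{concave}
The function $f=(1-\lambda)F'/F$ is positive and strictly concave on $(0,1)$.
\end{lemma}

\begin{proof}
Positivity is clear. For complex $|\lambda|<1$, the integrand defining $F$ has positive real part, so $F(\lambda)\ne0$. Thus $p=\frac12-f$ is the sum of a power series $\sum_{n\geq0} p_n\lambda^n$ on the unit disc. By \eqref{classical}, $(\lambda fF)'=F/4$, that is, $(\lambda f)'+\lambda f^2/(1-\lambda)=1/4$. In terms of $p$, this reads
$$
p+\lambda(1-\lambda)p'=\tfrac14+\lambda p^2 .
$$
So $p_0=1/4$ and $(n+1)p_n=(n-1)p_{n-1}+\sum_{j=0}^{n-1}p_jp_{n-1-j}$ for $n\ge1$. By induction every $p_n$ is positive, whence $f''<0$ on $(0,1)$.
\end{proof}

\begin{prop}\label{monotone}
The ratio $k/g$ is strictly increasing on $(1,+\infty)$.
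\end{prop}

\begin{proof}
We write $g/(k+2g)$ as the mean of a decreasing function, for a weight that moves to the right as $s$ grows. By \eqref{gk} and \eqref{euler},
\begin{equation}\label{Wint}
\frac{\Gamma(s+1)}{\pi^s}\big(k(s)+2g(s)\big)=2\int_0^\infty\alpha^{s+1}(\theta\theta''-3\theta'^2)\,d\alpha
=-\int_0^\infty\alpha^{s+1}\theta^4(\theta^{-2})''\,d\alpha .
\end{equation}
Differentiating $\theta=F^{1/2}$ and $\theta^{-2}=1/F$ with respect to $\alpha$, by means of \eqref{jacobi} and \eqref{classical}, we get
$$
\theta'=-\tfrac\pi2\lambda F^{5/2}f,\qquad
(\theta^{-2})'=\pi\lambda(1-\lambda)\frac{dF}{d\lambda},\qquad
(\theta^{-2})''=-\tfrac{\pi^2}4\lambda(1-\lambda)F^3 .
$$
Therefore $-\alpha^{5/2}\theta^4(\theta^{-2})''=\Psi$ and $\theta'(\alpha)\theta'(1/\alpha)=Q\Psi$, where
$$
\Psi=\tfrac{\pi^2}4\lambda(1-\lambda)\big(F(\lambda)F(1-\lambda)\big)^{5/2}>0,\qquad Q=f(\lambda)f(1-\lambda).
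$$
Both are even functions of $v=\log\alpha$. Dividing \eqref{gint} by \eqref{Wint} thus yields
$$
M(s):=\frac{g(s)}{2\big(k(s)+2g(s)\big)}
=\frac{\int_0^\infty Q\,\Psi\cosh\big((s-\frac12)v\big)\,dv}{\int_0^\infty\Psi\cosh\big((s-\frac12)v\big)\,dv}.
$$

By Lemma \ref{concave}, $\log Q$ is strictly concave in $\lambda$, and it is symmetric about $\lambda=1/2$. As $v$ increases from $0$ to $+\infty$, $\lambda$ decreases from $1/2$ to $0$. So $Q$ is bounded and strictly decreasing in $v>0$.

Let $1<s_1<s_2$. The function $R(v)=\cosh((s_2-\frac12)v)/\cosh((s_1-\frac12)v)$ is strictly increasing for $v>0$, because $\sigma\tanh(\sigma v)$ increases with $\sigma>0$. Let $\mu$ be the probability measure on $(0,+\infty)$ proportional to $\Psi\cosh((s_1-\frac12)v)\,dv$. Then, as in Chebyshev's integral inequality,
\begin{align*}
\big(M(s_2)-M(s_1)\big)\int R\,d\mu&=\int QR\,d\mu-\int Q\,d\mu\int R\,d\mu\\
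&=\frac12\iint\big(Q(v)-Q(v')\big)\big(R(v)-R(v')\big)\,d\mu(v)\,d\mu(v')<0 .
\end{align*}
Hence $M$ is strictly decreasing, and $k/g=1/(2M)-2$ is strictly increasing.
\end{proof}

\section{Application to Lennard-Jones type interactions}\label{secappl}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part A.} By \eqref{energy} and \eqref{exptri},
$$
E_A(\tau)-E_A(\rho)=\frac{a_1t_1(t_1-1)S_1(t_1+2)}{2A^{t_2}}\Big(\frac{\sqrt3}2\Big)^{t_1}\big(A_0^\delta-A^\delta\big)|\tau-\rho|^2+O(|\tau-\rho|^3).
$$
The coefficient of $|\tau-\rho|^2$ has the sign of $A_0-A$, as required.

\emph{Part B.} By Proposition \ref{positive}, $A_1$ and $A_2$ are well defined and positive. By Proposition \ref{monotone},
$$
\Big(\frac{A_2}{A_1}\Big)^\delta=\frac{k(t_2)/g(t_2)}{k(t_1)/g(t_1)}>1 .
$$
By \eqref{energy} and \eqref{expsq},
$$
E_A(\tau)-E_A(i)=\frac{a_1t_1}{A^{t_2}}\Big[g(t_1)\big(A^\delta-A_1^\delta\big)x^2+\tfrac12k(t_1)\big(A_2^\delta-A^\delta\big)(y-1)^2\Big]+O(|\tau-i|^3).
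$$
The two coefficients have the signs of $A-A_1$ and $A_2-A$. They are both positive if $A_1<A<A_2$. They are nonzero and of opposite signs if $A\notin[A_1,A_2]$.
\end{proof}

\section{Degeneracy of the minimizer as $A\to+\infty$}\label{seclow}

We use the Chowla--Selberg formula \cite{SC}: for $s>1$,
\begin{align*}
Z_s(\tau)={}&2\zeta(2s)y^s+2\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\zeta(2s-1)y^{1-s}\\
&+\frac{8\pi^s\sqrt y}{\Gamma(s)}\sum_{j,n\ge1}\Big(\frac jn\Big)^{s-1/2}K_{s-1/2}(2\pi jny)\cos(2\pi jnx).
\end{align*}
The Bessel function $K_\nu(r)$ is positive and continuous, and is asymptotic to $\sqrt{\pi/(2r)}\,e^{-r}$ at infinity. So, for $y\ge1/2$, the coefficient of index $(j,n)$ lies between two positive multiples, depending only on $s$, of $j^{s-1}n^{-s}e^{-2\pi jny}$. It follows that, on $\mathcal D$,
\begin{gather}
Z_s(\tau)=2\zeta(2s)y^s+O(1),\label{growth}\\
c_s\,e^{-2\pi y}\sin^2(\pi x)\le Z_s(iy)-Z_s(x+iy)\le C_s\,e^{-2\pi y}\sin^2(\pi x),\label{compare}
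\end{gather}
with constants $c_s,C_s>0$. Indeed, each term of the difference is a positive multiple of $\sin^2(\pi jnx)$. For the lower bound we keep only $j=n=1$, and for the upper bound we use $\sin^2(\pi jnx)\le(jn)^2\sin^2(\pi x)$.

\begin{proof}[Proof of Theorem \ref{low}]
By \eqref{growth}, $E_A(\tau)\to+\infty$ as $y\to+\infty$ in $\mathcal D$, so a minimizer $\tau_A=x_A+iy_A$ exists. For fixed $Y\ge1$,
$$
a_1Z_{t_1}(\tau_A)\ge-A^{t_1}E_A(\tau_A)\ge-A^{t_1}E_A(iY)=a_1Z_{t_1}(iY)-a_2A^{-\delta}Z_{t_2}(iY).
$$
Hence $\liminf_{A\to+\infty}Z_{t_1}(\tau_A)\ge Z_{t_1}(iY)\ge2Y^{t_1}$. Since $Y$ is arbitrary, \eqref{growth} gives $y_A\to+\infty$.

In particular, $iy_A\in\mathcal D$ for large $A$. Then, by \eqref{compare},
$$
0\ge E_A(\tau_A)-E_A(iy_A)\ge A^{-t_2}\big(a_1c_{t_1}A^\delta-a_2C_{t_2}\big)e^{-2\pi y_A}\sin^2(\pi x_A).
$$
For large $A$ the bracket is positive, which forces $x_A=0$.
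\end{proof}

\end{document}
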